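\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\cL{\mathcal{L}}
\newcommand\co{\colon\thinspace}
\newcommand\lk{\operatorname{lk}}
\newcommand\rank{\operatorname{rank}}

\begin{document}

\title[Kirby calculus for null-homologous links: a short proof]{A short proof
of the Kirby calculus for null-homologous framed links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Habiro and Widmer found a complete set of moves for surgery along
  rationally null-homologous framed links in a compact, connected, oriented
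  $3$--manifold.  We give a short proof of their theorem which uses neither
  Kirby's theorem nor the theorems of Fenn and Rourke.  The idea is that a
  $4$--dimensional cobordism induces a bijection between the classes of links
  in its two ends, and that this bijection is a bordism invariant.  The role
  of the IHX-move is settled by one cup product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moves on framed links}

Let $M$ be a compact, connected, oriented $3$--manifold, with or without
boundary, and set $I=[0,1]$.  For a framed link $L$ in $M$, let $W_L$ be
$M\times I$ with $2$--handles attached along $L\times\{1\}$.  Its upper end
is the result of surgery $M_L$.  We identify $\partial M_L$ with
$\partial M$.

Three classical moves on $L$ preserve $M_L$.  A {\em stabilization} inserts
or deletes a split unknot with framing $\pm1$.  A {\em handle-slide}
band-sums one component with a framed parallel of another.  A {\em
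$K_3$--move} inserts or deletes a framed knot together with a small
$0$--framed meridian of it.  Kirby \cite{Kirby} proved that, for $M=S^3$, the
first two moves connect any two links with the same oriented result of
surgery.  All three moves suffice in general, by Fenn and Rourke \cite{FR}
for closed $M$ and by Roberts \cite{Roberts} for $M$ with boundary.

\subsection{The theorem of Habiro and Widmer}

Call a framed link, or a $K_3$--move, {\em $\Q$--null-homologous} if the
knots involved vanish in $H_1(M;\Q)$.  Choose a set $P$ consisting of one
point in each component of $\partial M$.  If $L$ is $\Q$--null-homologous,
then inclusions give a homomorphism
\begin{gather*}
  g_L\co H_1(M_L,P;\Q)\longrightarrow H_1(W_L,P\times I;\Q)
  \overset{\cong}{\longleftarrow}H_1(M,P;\Q).
\end{gather*}
A fourth move, the {\em IHX-move}, inserts or deletes a certain
$6$--component link in an embedded handlebody of genus $4$; see Section
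\ref{sec:ihx}.  Our aim is a simple proof of the following result.

\begin{theorem}[{Habiro--Widmer \cite[Theorem 1.1]{HW}}]
  \label{main}
  For $\Q$--null-homologous framed links $L$ and $L'$ in a compact,
  connected, oriented $3$--manifold $M$, the two conditions below are
  equivalent.
  \begin{enumerate}
  \item[(i)] Finitely many stabilizations, handle-slides,
    $\Q$--null-homologous $K_3$--moves and IHX-moves take $L$ to $L'$.
  \item[(ii)] Some orientation-preserving diffeomorphism $h\co M_L\to M_{L'}$
    is the identity on the boundary and satisfies $g_{L'}h_*=g_L$.
  \end{enumerate}
\end{theorem}

If $H_1M$ is torsion-free, then so is $H_1(M,P)$, and $\Q$ may be replaced by
$\Z$ throughout.  This gives \cite[Theorem 1.2]{HW}.  We do not revisit the
refinement to admissible links in \cite[Section 9]{HW}.

The link of the IHX-move is specified in \cite{HW} by a picture.  We prove
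Theorem \ref{main} for every link having the three properties listed in
Definition \ref{def:ihx}, and we construct such a link.  No result of
\cite{HW} is used in these proofs.  We refer to \cite{HW} only to recognize
the link drawn there as an instance of our definition (Remark
\ref{rem:HW}).

\subsection{The method and earlier work}

The proof in \cite{HW} starts from the Fenn--Rourke criterion for two links
to be related by stabilizations and handle-slides, in the version with
boundary \cite{HW0}.  That criterion rests on Cerf theory and bordism,
followed by surgery on a $5$--manifold and the elimination of $1$-- and
$3$--handles from a one-parameter family.  It is then extended to links lying
in a normal subgroup of $\pi_1M$ and restated in a cobordism groupoid.
Finally, the IHX-move is related to a handle diagram of the $4$--torus by a
sequence of handle-slides.

We keep the two general inputs, Cerf's theorem on handle decompositions
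(Theorem \ref{cerf}) and the fourth bordism group of a torus
\eqref{bordism}.  We also keep the plan of \cite{HW} of cancelling the
Fenn--Rourke obstruction in $H_4$ by IHX-moves.  The remaining steps are
replaced as follows.
\begin{itemize}
\item We do not eliminate $1$-- and $3$--handles from families.  Each handle
  acts bijectively on classes of links, and the same handle turned upside
  down acts by the inverse.  This symmetry leaves three short checks for
  Cerf's moves.  It also gives bordism invariance, because surgery on a
  circle inserts a handle followed by its reverse.  Closed manifolds and
  manifolds with boundary are treated together.
\item We do not identify the closed $4$--manifold defined by the IHX-move.
  Only a quadruple cup product is needed, and it is read off from the link.
\end{itemize}

Several ingredients have precedents.  Trading $1$-- and $3$--handles for
$2$--handles goes back to Kirby \cite{Kirby}.  The set of links modulo
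handle-slides and $K_3$--moves was studied by Kerler \cite{Kerler}, who
showed that trading a $1$--handle is well defined in this set.  Our Lemma
\ref{three} is a dual form of his observation.  The description of a
$K_3$--move as surgery on a circle appears in \cite{Roberts} and
\cite[Section 3.2]{HW}.  Defining a cobordism map handle by handle is a
standard method in topological field theory \cite{OS,Juhasz}.  Topological
IHX relations are due to Goussarov \cite{Goussarov} and Habiro; see also
\cite{CT}.  Their connection with the Hall--Witt identity is explained in
\cite[Appendix A]{AL} and \cite[Section 6.2]{HW}.

\subsection{Organization of the paper}

Section \ref{sec:handles} defines the bijection for one handle, and Section
\ref{sec:bordism} proves its invariance.  Section \ref{sec:ihx}, which is
independent of these two, treats the IHX-move.  Theorem \ref{main} is proved
in Section \ref{sec:proof}.

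\section{Null links and handles}
\label{sec:handles}

In this section and the next, $G$ is a finitely generated free abelian group.
All manifolds are smooth, and homology has integer coefficients unless we say
otherwise.

\subsection{Null links}

A {\em $G$--manifold} is a compact, connected, oriented manifold $Y$ with a
class $\varphi\in H^1(Y;G)=\operatorname{Hom}(H_1Y,G)$ which is {\em
surjective}.  A loop or a link is {\em null} if $\varphi$ vanishes on each of
its components.  For $\dim Y=3$, let $\cL(Y)$ be the set of null framed links
in the interior of $Y$, modulo the equivalence relation $\sim$ generated by
isotopies, handle-slides and $K_3$--moves on null knots.  Stabilizations are
not included.

A {\em cobordism} $W\co Y\to Y'$ is a $4$--dimensional $G$--manifold with
\begin{gather*}
  \partial W=(-Y)\cup(\partial Y\times I)\cup Y'
\end{gather*}
such that the restrictions of $\varphi$ make $Y$ and $Y'$ into
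$G$--manifolds.  Let $\overline W\co Y'\to Y$ be $W$ turned upside down, with
the opposite orientation.  A cobordism is {\em elementary of index $k$} if it
is given as $Y\times I$ with one $k$--handle attached.  To each elementary
cobordism $E\co Y\to Y'$ of index $1$, $2$ or $3$ we will assign a bijection
\begin{gather}
  \label{inverse}
  \Phi_E\co\cL(Y')\to\cL(Y)\qquad\text{such that}\qquad
  \Phi_{\overline E}=\Phi_E^{-1}.
\end{gather}

\subsection{Handles of index $2$}

Let $E\co Y\to Y'$ have index $2$, with framed attaching circle $A\subset Y$.
Let $A^*\subset Y'$ be the belt circle, framed as the attaching circle of
$\overline E$.  Both circles bound disks in $E$, so they are null.  A link
$K$ in $Y'$ can be isotoped into $Y'\setminus A^*=Y\setminus A$, and we set
\begin{gather*}
  \Phi_E(K)=A\cup K.
\end{gather*}

\begin{lemma}
  \label{two}
  The map $\Phi_E$ is well defined and satisfies \eqref{inverse}.
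\end{lemma}

\begin{proof}
  Handle-slides and null $K_3$--moves take place near graphs.  They can
  therefore be pushed off $A^*$, and then they are moves of the same kind in
  $Y$.  When an isotopy of $K$ crosses $A^*$, a component is band-summed with
  a meridian of $A^*$.  This meridian is a framed parallel of $A$, so
  $A\cup K$ changes by a handle-slide.  Thus $\Phi_E$ is well defined.

  Pushed off itself, $A^*$ becomes a $0$--framed meridian $\mu$ of $A$.  Hence
  $\Phi_E\Phi_{\overline E}(K)=A\cup\mu\cup K\sim K$.  The same holds with
  $E$ and $\overline E$ exchanged.
\end{proof}

\subsection{Handles of index $3$ and $1$}

Let $E\co Y\to Y'$ have index $3$, with attaching sphere $S\subset Y$.  Then
$Y\setminus S$ is $Y'$ with two points removed.  A {\em dual} of $S$ is a
null framed knot in $Y$ which meets $S$ transversely in one point.  Duals
exist: some knot meets $S$ once because $Y\setminus S$ is connected, and we
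can make it null by adding a loop in $Y\setminus S$ because $\varphi$ is
surjective on $H_1Y'$.  For a dual $c$ and a link $K$ in $Y'$, isotoped into
$Y\setminus(S\cup c)$, set
\begin{gather*}
  \Phi_E(K)=c\cup K.
\end{gather*}

\begin{lemma}
  \label{three}
  The map $\Phi_E$ is a well-defined bijection, independent of $c$.
\end{lemma}

\begin{proof}
  A $2$--handle along $c$ cancels the $1$--handle of $\overline E$.  Thus
  $Y_c$ and $Y'$ are both obtained from $Y$ by replacing a regular
  neighborhood of $S\cup c$ with a ball.  Under the resulting identification
  $Y_c\cong Y'$, the map $K\mapsto c\cup K$ is the bijection of Lemma
  \ref{two} for this $2$--handle.

  Let $c'$ be another dual.  We may assume that $c$, $c'$ and $K$ are
  disjoint.  Take a circle $\mu\subset S$ separating the points $c\cap S$ and
  $c'\cap S$, framed by $S$.  The two disks of $S\setminus\mu$ exhibit $\mu$
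  both as a $0$--framed meridian of $c'$ and as a $0$--framed meridian of
  $c$.  Two null $K_3$--moves now give
  \begin{equation*}
    c\cup K\ \sim\ c\cup c'\cup\mu\cup K\ \sim\ c'\cup K.\qedhere
  \end{equation*}
\end{proof}

If $E$ has index $1$, then $\overline E$ has index $3$, and we define
$\Phi_E=\Phi_{\overline E}^{-1}$.  So \eqref{inverse} holds in all cases.

\section{Bordism invariance}
\label{sec:bordism}

In this section, we compose the bijections $\Phi_E$ and show that the result
depends only on a bordism class.

\subsection{The bijection induced by a cobordism}

An {\em ordered decomposition} of a cobordism $W\co Y\to Y'$ is a handle
decomposition based on $Y\times I$ whose handles have index $1$, $2$ or $3$
and are attached one at a time, in order of non-decreasing index.  We use the
following standard theorem of Morse theory, in which $\varphi$ plays no part.

\begin{theorem}[Cerf]
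  \label{cerf}
  A compact, connected $4$--dimensional cobordism between non-empty connected
  $3$--manifolds, which is a product along their boundaries, has an ordered
  decomposition.  Any two are connected by finitely many of the following
  changes.
  \begin{enumerate}
  \item[(C1)] An isotopy of the decomposition or of its attaching maps.
  \item[(C2)] An exchange of two consecutive handles of equal index whose
    attaching regions are disjoint.
  \item[(C3)] A birth or death of a cancelling pair of consecutive handles,
    of indices $1,2$ or $2,3$.
  \end{enumerate}
\end{theorem}

See \cite{Cerf} and \cite[Theorem 4.2.12]{GS}.  For the absence of $0$-- and
$4$--handles, see \cite{Kirby} or \cite[Theorem 1.4 and Section 4]{GK}.  The
side $\partial Y\times I$ causes no change, as noted in \cite{Roberts}.  A
slide of one handle over another is a combination of (C1) and (C2); compare
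\cite[Section 1]{Juhasz}.

Every level of an ordered decomposition of $W$ is reached either from $Y$ or
from $Y'$ through handles of index $1$ and $2$ only.  Such handles preserve
the connectedness of a level and the surjectivity of $\varphi$ on it.  Hence
the decomposition cuts $W$ into elementary cobordisms $E_1,\dots,E_n$, listed
from the bottom.

\begin{proposition}
  \label{independent}
  The bijection $\Phi_W=\Phi_{E_1}\cdots\Phi_{E_n}\co\cL(Y')\to\cL(Y)$ does
  not depend on the ordered decomposition.
\end{proposition}

\begin{proof}
  The maps $\Phi_E$ are natural under diffeomorphisms, and a diffeomorphism
  isotopic to the identity acts trivially on $\cL$.  This gives invariance
  under (C1).  Turning $W$ upside down exchanges the indices $1$ and $3$ and
  inverts each $\Phi_{E_i}$.  So only the following three cases remain.

  {\em Exchange of $2$--handles.}  If the attaching circles are $A_1$ and
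  $A_2$, then both orders give $K\mapsto A_1\cup A_2\cup K$.

  {\em Exchange of $3$--handles.}  The complement of the two attaching
  spheres is connected and $\varphi$ is surjective on it.  Hence the spheres
  have disjoint duals $c_1$ and $c_2$, each missing the other sphere.  Both
  orders give $K\mapsto c_1\cup c_2\cup K$.

  {\em A cancelling pair $E,E'$ of indices $2,3$.}  The cancellation
  identifies the two ends of $E\cup E'$ by a map which is the identity
  outside a ball.  Keep $K$ outside this ball.  The attaching sphere of $E'$
  meets the belt circle $A^*$ of $E$ once, so $A^*$ is a dual of it.
  Therefore
  \begin{equation*}
    \Phi_E\Phi_{E'}(K)=\Phi_E(A^*\cup K)=\Phi_E\Phi_{\overline E}(K)=K.
    \qedhere
  \end{equation*}
\end{proof}

In particular, the class of a null framed link $L$ in $Y$ is recovered from
the cobordism $W_L$ as the image of the empty link:
\begin{gather}
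  \label{empty}
  \Phi_{W_L}(\emptyset)=L\in\cL(Y).
\end{gather}

\subsection{Surgery on a cobordism}

\begin{proposition}
  \label{invariance}
  Let $W,W'\co Y\to Y'$ be cobordisms.  Suppose that $W\cup_\partial(-W')$
  bounds a compact, oriented $5$--manifold $N$, and that some class
  $\varphi\in H^1(N;G)$ restricts to the classes of $W$ and $W'$.  Then
  $\Phi_W=\Phi_{W'}$.
\end{proposition}

\begin{proof}
  We may take $N$ connected and build it from $W\times I$ with handles of
  index $1$, $2$, $3$, $4$, in this order.  Each level is a cobordism from
  $Y$ to $Y'$, so we may assume that there is only one handle.  Exchanging
  $W$ and $W'$ if necessary, we may assume that its index is $1$ or $2$.

  If the index is $1$, take a circle in $W'$ running once over the handle.
  Since $\varphi$ is surjective on $H_1W$, we can choose it null.  A
  $2$--handle along this circle cancels the $1$--handle, so surgery on it
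  turns $W'$ back into $W$, with its given class.  Thus it suffices to treat
  the case where $W'$ is obtained from $W$ by surgery on a null circle.

  Take an ordered decomposition of $W$, and let $Y_1$ be the level just above
  the $1$--handles.  Then $W$ is obtained from a collar $Y_1\times I$ by
  attaching handles of index at least $2$, so $\pi_1Y_1\to\pi_1W$ is onto.
  Homotopic circles in a $4$--manifold are isotopic.  Hence we may assume
  that the circle is $A\times\{1/2\}$ for a null knot $A\subset Y_1$.  Each
  of its two framings comes from a framing of $A$.  Let $E$ be the elementary
  cobordism given by a $2$--handle along $A$ with such a framing.

  The surgery replaces $Y_1\times I$ with $E\cup\overline E$.  Indeed, the
  two handles of $E\cup\overline E$ together form $D^2\times S^2$, and the
  rest is $Y_1\times I$ with a tubular neighborhood of $A\times\{1/2\}$
  removed.  So $W'$ has an ordered decomposition obtained from that of $W$ by
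  inserting $E$ and $\overline E$, and $\Phi_{W'}=\Phi_W$ by \eqref{inverse}.
\end{proof}

\section{IHX-moves}
\label{sec:ihx}

In this section, we define IHX-links, construct one, and compute the cup
product needed in Section \ref{sec:proof}.

\subsection{IHX-links}

Take four interior points $q_1,\dots,q_4$ of a disk $D$.  Let $\gamma$ be the
trivial string link in $D\times I$ with strands $\gamma_i=\{q_i\}\times I$.
Its exterior $V$ is a handlebody of genus $4$, and the meridians
$x_1,\dots,x_4$ form a basis of $H_1V$.  Set $\pi=\pi_1V$ and
$[u,v]=uvu^{-1}v^{-1}$.  A null-homologous knot $K$ in $V$ determines, up to
sign, an element
\begin{gather*}
  \lambda(K)\in[\pi,\pi]/[\pi,[\pi,\pi]]\cong\textstyle\bigwedge^2H_1V,
\end{gather*}
where $[u,v]$ corresponds to $u\wedge v$.

\begin{definition}
  \label{def:ihx}
  An {\em IHX-link} is a framed link $J=\bigcup_{i=1}^3(A_i\cup B_i)$ in $V$
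  with six null-homologous components and the following properties.
  \begin{enumerate}
  \item[(a)] There is a diffeomorphism $V_J\cong V$ which is the identity on
    $\partial V$.
  \item[(b)] For $\{i,j,k\}=\{1,2,3\}$, we have
    $\lambda(B_i)=\pm x_i\wedge x_4$, and
    $\lambda(A_i)\equiv\pm x_j\wedge x_k$ modulo $H_1V\wedge x_4$.
  \item[(c)] Each $B_i$ is $0$--framed.  Its linking number is $\pm1$ with
    $A_i$ and $0$ with the other four components.
  \end{enumerate}
\end{definition}

The three pairs correspond to the three ways of pairing four strands, that
is, to the trees I, H and X.  Fix any one IHX-link $J$.  An {\em IHX-move} is
a move $L\leftrightarrow L\cup f(J)$, where $f\co V\to M\setminus L$ is an
orientation-preserving embedding.

\begin{remark}
  \label{rem:HW}
  The link of \cite[Section 6]{HW} is associated with three disjoint
  $Y_2$--claspers, one for each pairing of the strands.  Each clasper gives
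  two $0$--framed knots which link once and represent the commutators of its
  two pairs of leaves.  So (b) and (c) hold by construction.  Property (a)
  says only that the move preserves the result of surgery.  For that
  particular drawing it is checked by a braid isotopy in
  \cite[Theorem 6.2]{HW}, which we do not repeat.  The link constructed below
  is independent of the drawing, and we do not claim that the two are
  isotopic.  Theorem \ref{main} holds for each of them.
\end{remark}

\subsection{Construction of an IHX-link}

The group $F=\pi_1(D\setminus\{q_1,q_2,q_3\},q_4)$ is free on loops
$a_1,a_2,a_3$ around $q_1,q_2,q_3$.  We view its elements as pure braids in
which only the fourth point moves.

\begin{lemma}
  \label{commutator}
  Let $\{i,j,k\}=\{1,2,3\}$, let $w=[a_j,a_k]$, and let $z\in F$ be conjugate
  to $a_i$.  There is a null-homologous framed link $A_i\cup B_i$ in $V$,
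  surgery along which turns $\gamma$ into the braid $[w,z]$.  It satisfies
  {\rm(b)}, the knot $B_i$ is $0$--framed, and $\lk(A_i,B_i)=\pm1$.
\end{lemma}

\begin{proof}
  For a path $\delta$ from $q_4$ to $q_i$ whose interior misses
  $q_1,q_2,q_3$, let $a_\delta\in F$ be the loop which follows $\delta$,
  circles $q_i$ and returns.  We can make $\delta$ embedded without changing
  $a_\delta$: repeatedly remove the double point nearest to the start by
  dragging the crossing branch back along $\delta$ and across $q_4$.  For
  embedded $\delta$, the fourth strand of the braid $a_\delta$ has a {\em
  finger}, consisting of two arcs $\delta\times\{t\pm\epsilon\}$ joined by a
  hook around $\gamma_i$.

  Choose an embedded $\delta$ with $a_\delta=z$, and let $\delta'$ be an
  embedded arc obtained in this way from the path $w\delta$.  Then
  $[w,z]=a_{\delta'}a_\delta^{-1}$.  Arrange that $\delta$ and $\delta'$
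  coincide near their ends and that their remaining middle parts are
  transverse.  Draw $\gamma$ as $a_\delta a_\delta^{-1}$, with the first
  finger at height $t$.  Let $A_i$ be the knot formed by the two middle parts
  at height $t$, where $\delta'$ crosses over $\delta$ and over the finger.
  Frame it by the direction of $I$.  Let $B_i$ be a small $0$--framed circle
  around $A_i$ and the two arcs of the finger, at a point of the middle part
  of $\delta$.  Thus $\lk(A_i,B_i)=\pm1$.

  Along the middle part of $\delta$, the two arcs of the finger lie on framed
  parallels of $A_i$.  Sliding both over $A_i$ reroutes the finger along
  $\delta'$ and takes it out of $B_i$.  Now $B_i$ is a $0$--framed meridian
  of $A_i$, and a $K_3$--move deletes the pair.  Hence surgery along
  $A_i\cup B_i$ turns $\gamma$ into $a_{\delta'}a_\delta^{-1}$.

  In the complement of $\gamma_1\cup\gamma_2\cup\gamma_3$, the knot $A_i$ is
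  freely homotopic to $w^{\pm1}$.  Giving $\delta'$ an extra turn around
  $q_4$, just after it leaves $\delta$, changes $\lk(A_i,\gamma_4)$ by $\pm1$
  and affects nothing said so far.  So we may assume that
  $\lk(A_i,\gamma_4)=0$.  Then $A_i$ is null-homologous in $V$, and
  $\lambda(A_i)\equiv\pm x_j\wedge x_k$ modulo $H_1V\wedge x_4$.  Finally,
  homotope $B_i$ along the finger to the hook.  By the Wirtinger relation
  there, it represents $m\cdot nm^{-1}n^{-1}$ for meridians $m$ of $\gamma_4$
  and $n$ of $\gamma_i$.  Hence $\lambda(B_i)=\pm x_i\wedge x_4$.
\end{proof}

\begin{proposition}
  IHX-links exist.
\end{proposition}

\begin{proof}
  With $u(a,b,c)=aba^{-1}ca$, we have
  $[[a,b],bcb^{-1}]=u(a,b,c)\,u(b,c,a)^{-1}$.  Multiplying the three cyclic
  permutations gives the Hall--Witt identity
  \begin{gather*}
    [[a_1,a_2],a_2a_3a_2^{-1}]\;[[a_2,a_3],a_3a_1a_3^{-1}]\;
    [[a_3,a_1],a_1a_2a_1^{-1}]=1.
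  \end{gather*}
  Apply Lemma \ref{commutator} to the three factors, and let $J$ be the
  result of stacking the three links.  Then (b) holds, and so does (c), since
  the pairs lie in disjoint layers.  Surgery along $J$ turns $\gamma$ into
  the trivial braid.  It does not change the framings of the strands, because
  every component of $J$ has linking number zero with every strand.  This
  gives (a).
\end{proof}

\subsection{A quadruple cup product}

Let $J$ be any IHX-link, and let $W_J$ be $V\times I$ with $2$--handles
attached along $J$.  By (a), we can identify $\partial W_J$ with
$\partial(V\times I)$, the double of $V$.  Form the closed, oriented
$4$--manifold
\begin{gather*}
  Z=W_J\cup_\partial-(V\times I).
\end{gather*}
It is obtained from $W_J$ by adding four $3$--handles and a $4$--handle.  As
$J$ is null-homologous, the inclusions induce isomorphisms
\begin{gather}
  \label{H1}
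  H_1V\cong H_1\partial W_J\cong H_1W_J\cong H_1Z.
\end{gather}
Let $\xi_1,\dots,\xi_4\in H^1Z$ be the basis dual to $x_1,\dots,x_4$.

\begin{proposition}
  \label{cup}
  The number $\varepsilon=\langle\xi_1\xi_2\xi_3\xi_4,[Z]\rangle$ is $\pm1$.
\end{proposition}

\begin{proof}
  For a component $K$ of $J$, cap a Seifert surface in $V$ with the core of
  the $2$--handle to obtain a class $e(K)\in H_2Z$.  These six classes
  generate $H_2Z$, and their intersection matrix is the linking matrix of
  $J$.  If $u_s,v_s$ is a symplectic basis of the Seifert surface, then
  $\lambda(K)=\pm\sum_su_s\wedge v_s$.  By the formula for cup products on a
  surface, $\langle\xi_a\xi_b,e(K)\rangle$ is therefore, up to sign, the
  coefficient of $x_a\wedge x_b$ in $\lambda(K)$.

  By (b), the class $\xi_1\xi_2$ takes the value $\pm1$ on $e(A_3)$ and
  vanishes on the other five generators.  By (c), so does intersection with
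  $e(B_3)$.  Hence $\xi_1\xi_2$ is Poincar\'e dual to $\pm e(B_3)$ over $\Q$,
  and $\varepsilon=\pm\langle\xi_3\xi_4,e(B_3)\rangle=\pm1$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

\subsection{Proof that (i) implies (ii)}

All four moves preserve $\Q$--null-homologous links, and (ii) is an
equivalence relation.  So we may assume that $L'$ is obtained from $L$ by one
handle-slide or one insertion.  The move takes place in a thin neighborhood
$H$ of a graph, where each component of $L$ either lies in the graph or
misses $H$.  It gives a diffeomorphism $h\co M_L\to M_{L'}$ which is the
identity outside $H$; for an IHX-move this is property (a).  By general
position, $H_1(M_L,P;\Q)$ is generated by relative cycles in
$M\setminus(H\cup L)$.  Both $g_L$ and $g_{L'}h_*$ send such a cycle to its
class in $H_1(M,P;\Q)$.  \qed

\subsection{Proof that (ii) implies (i)}

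Let $G=H_1M/\text{torsion}\subset H_1(M;\Q)$, and let $\varphi\co H_1M\to G$
be the projection.  Null links in $M$ are then exactly the
$\Q$--null-homologous ones.  Let $T$ be the torus $K(G,1)$.  We regard
classes in $H^1(\,\cdot\,;G)$ as homotopy classes of maps to $T$.  The
oriented bordism groups of a point in dimensions $0,\dots,4$ are
$\Z,0,0,0,\Z$.  Hence the bordism spectral sequence \cite{CF} gives the
well-known isomorphism
\begin{gather}
  \label{bordism}
  \Omega_4(T)\cong H_4T\oplus\Z,\qquad
  [X,\varphi]\mapsto(\varphi_*[X],\ \operatorname{signature}X),
\end{gather}
where $H_4T=\bigwedge^4G$.

\subsubsection*{Gluing the traces}

Use $h$ to identify $\partial W_L$ with $\partial W_{L'}$, and set
$X=W_L\cup_\partial(-W_{L'})$.  The class $\varphi$ extends uniquely over
each of $W_L$ and $W_{L'}$.  A $1$--cycle in their common boundary is
homologous to the sum of a relative cycle $a$ in $(M,P)$, a relative cycle
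$b$ in $(M_L,P)$, and arcs of $P\times I$.  The two extensions take on it the
values $a+g_L(b)$ and $a+g_{L'}h_*(b)$ in $G\subset H_1(M,P;\Q)$.  These are
equal by (ii).  By the Mayer--Vietoris sequence, $\varphi$ extends over $X$.

\subsubsection*{Killing the bordism class}

Given $y_1,\dots,y_4\in G$, thicken a wedge of four circles in $M\setminus L$
to an orientation-preserving embedding $f\co V\to M\setminus L$ with
$\varphi f_*(x_i)=y_i$.  Replace $L$ by $L\cup f(J)$, and identify the two
results of surgery by (a).  The new closed manifold $X'$ is obtained from $X$
by replacing $f(V)\times I$, in a collar of $M_L$ in $W_L$, with $W_J$.

Consider the space obtained by gluing $W_J$ to $X$ along
$\partial(f(V)\times I)$.  It contains $X$, $X'$ and $Z$, and
$[X']=[X]+[Z]$ in its homology.  By \eqref{H1}, the map $\varphi$ extends
over this space.  Any $\eta\in H^1T$ pulls back to $\sum_j\eta(y_j)\xi_j$ on
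$Z$.  Hence Proposition \ref{cup} gives
\begin{gather*}
  \varphi_*[X']=\varphi_*[X]+
  \varepsilon\,y_1\wedge y_2\wedge y_3\wedge y_4,\qquad\varepsilon=\pm1.
\end{gather*}
Every element of $\bigwedge^4G$ is a sum of terms
$\varepsilon\,y_1\wedge\dots\wedge y_4$.  So after finitely many IHX-moves on
$L$ we have $\varphi_*[X]=0$.  A stabilization replaces $X$ by
$X\sharp(\pm\mathbb{CP}^2)$ and does not change $\varphi_*[X]$.  After
finitely many stabilizations, the signature of $X$ vanishes too.

\subsubsection*{Conclusion}

By \eqref{bordism}, the manifold $X$ now bounds a compact, oriented
$5$--manifold over which $\varphi$ extends.  Since $H_1M_{L'}\to H_1W_{L'}$
is onto, $M_{L'}$ is a $G$--manifold, and $W_L$ and $W_{L'}$ are cobordisms
from $M$ to $M_{L'}$.  Proposition \ref{invariance} and \eqref{empty} give
\begin{gather*}
  L=\Phi_{W_L}(\emptyset)=\Phi_{W_{L'}}(\emptyset)=L'\quad\text{in }\cL(M).
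\end{gather*}
Thus the modified link $L$ is taken to $L'$ by handle-slides and
$\Q$--null-homologous $K_3$--moves.  \qed

\begin{remark}
  If $\rank H_1M\le3$, then $\bigwedge^4G=0$ and the proof uses no IHX-move,
  in agreement with \cite{HW}.
\end{remark}

\end{document}
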